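\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\di}{{\mathrm d}}
\newcommand{\ta}{{\mathrm T}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Sing}{{\mathrm{Sing}}}

\title{On manifolds whose geodesics from a point all return}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study complete Riemannian manifolds having a point to which every geodesic issuing from it returns. With no bound on the return times, we show that the fundamental group is virtually cyclic or of intermediate growth, and that the only such surfaces are the sphere and the projective plane. On smooth surfaces, we also prove that bounded return times force a common return time, so that two questions of Besse are equivalent in dimension two.
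\end{abstract}

\tableofcontents

\section{Introduction}
In this paper, we use minimising geodesics and area-preserving dynamics to study the geodesic loops based at a point $x$ of a connected complete Riemannian manifold $(M,g)$ of dimension $n\geq2$. Manifolds, metrics and contact forms are of class $C^\infty$. If $v$ is a unit tangent vector, we write $c_v$ for the geodesic with $\dot c_v(0)=v$. The \textbf{first return time} is the function
\[
\tau:\ta^1_xM\to(0,\infty],\qquad \tau(v):=\inf\{t>0\ |\ c_v(t)=x\}.
\]
The following terminology is due to Besse \cite[Definitions 7.7]{Bes78}.

\begin{dfn}
We call $(M,g)$ a \textbf{$Z^x$-manifold} if $\tau(v)<\infty$ for every $v\in\ta^1_xM$. Given $l>0$, we call it a \textbf{$Y^x_l$-manifold} if $c_v(l)=x$ for every $v\in\ta^1_xM$.
\end{dfn}

A Zoll manifold is a $Y^x_l$-manifold at each of its points. The geodesics through $x$ need not be closed, however, as the umbilic points of a triaxial ellipsoid show. The topology of $Y^x_l$-manifolds is severely restricted. By a theorem of B\'erard-Bergery \cite{Ber77}, they are compact and have finite fundamental group. We refer the reader to \cite[Chapter 7]{Bes78} for the classical theory and to \cite{CKS10} for its relation with refocusing in Lorentzian geometry.

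If all geodesics of $M$ are closed, then they have a common period by Wadsley's theorem \cite{Wad75}. The search for an analogue at a single point leads to three questions about a $Z^x$-manifold.
\begin{enumerate}[(Q1)]
\item Is it a $Y^x_l$-manifold for some $l>0$?
\item Is the function $\tau$ bounded?
\item Is its fundamental group finite?
\end{enumerate}
The first two are Questions 7.70 and 7.71 in \cite{Bes78}. A positive answer to (Q1) implies a positive answer to the other two. The closest earlier work is that of Bauermeister \cite{Bau25}, who answered (Q3) positively when $\tau$ is bounded, and (Q1) positively when $g$ is real-analytic. To our knowledge, no restriction on the fundamental group of a general smooth $Z^x$-manifold has been published, even for surfaces.

Our first result gives such restrictions. Recall that a finitely generated group has \textbf{intermediate growth} if its growth is neither polynomial nor exponential. We count finite groups among the virtually cyclic ones.

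\begin{thm}\label{t:group}
Let $(M,g)$ be a $Z^x$-manifold. Then $M$ is compact and the following statements hold:
\begin{enumerate}[(a)]
\item The group $\pi_1(M)$ has subexponential growth.
\item Every connected finite cover of $M$ has first Betti number at most one.
\end{enumerate}
In particular, $\pi_1(M)$ is virtually cyclic or has intermediate growth.
\end{thm}

This settles (Q3) for surfaces and leaves one family of possible exceptions in dimension three.

\begin{cor}\label{c:low}
Let $(M,g)$ be a $Z^x$-manifold of dimension $n$.
\begin{enumerate}[(a)]
\item If $n=2$, then $M$ is diffeomorphic to $S^2$ or to $\R\mathrm P^2$.
\item If $n=3$, then $M$ is finitely covered by $S^3$ or by $S^1\times S^2$.
\item If $\pi_1(M)$ is linear or virtually solvable, then it is virtually cyclic.
\end{enumerate}
\end{cor}

Next, we turn to (Q1). For a smooth metric, the set of directions that return at a given time can be a proper closed subset of $\ta^1_xM$ with non-empty interior. Finitely many such sets could a priori cover $\ta_x^1M$ with incommensurable times. On surfaces, we show that a common return time exists nevertheless.

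\begin{thm}\label{t:surface}
A surface $(M,g)$ is a $Y^x_l$-manifold for some $l>0$ if and only if $\tau$ is bounded. In particular, the questions \textup{(Q1)} and \textup{(Q2)} are equivalent in dimension two.
\end{thm}

The geodesic flow is a Reeb flow on $\ta^1M$ and the fibre $\ta^1_xM$ is Legendrian. We derive Theorem \ref{t:surface} from a statement in this setting, which can be regarded as a counterpart for Reeb chords of Epstein's theorem on periodic flows in dimension three \cite{Eps72}.

\begin{thm}\label{t:reeb}
Let $\alpha$ be a contact form on a closed three-manifold $Y$ with Reeb flow $\Phi$, and let $\Lambda\subset Y$ be a Legendrian knot. Suppose that there exists $T_0>0$ such that
\begin{equation}\label{e:bounded}
\Phi_{(0,T_0]}(v)\cap\Lambda\neq\varnothing,\qquad \Phi_{[-T_0,0)}(v)\cap\Lambda\neq\varnothing,\qquad\forall\,v\in\Lambda.
\end{equation}
Then, there exists $T>0$ with $\Phi_T(\Lambda)=\Lambda$.
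\end{thm}

\begin{rmk}\label{r:short}
Our results fall short of a complete answer to the three questions. We do not prove that $\tau$ is bounded on a $Z^x$-surface, and the proof of Theorem \ref{t:surface} says nothing for $n\geq3$. For $n\geq3$, we do not exclude infinite virtually cyclic groups in (Q3). For $n\geq4$, we do not exclude groups of intermediate growth either, although we know of no finitely presented example of such a group.
\end{rmk}

Theorem \ref{t:group} rests on the fact that the universal cover of a $Z^x$-manifold has only countably many rays issuing from a lift of $x$. Related ideas appear in the finite blocking problem, where growth is used in \cite{BG08,LS07} and minimising geodesics are used in \cite{BG10}. For Theorem \ref{t:reeb}, we study the union of the Reeb orbits through $\Lambda$, which is a branched invariant surface. If it is not smooth, an argument in the style of Denjoy and Schwartz \cite{Sch63} finds a periodic orbit in its singular set. Conservation of area then allows us to propagate a multiple of the period along the whole knot.

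\section{Preliminaries}

\subsection{Rays in the universal cover}\label{ss:rays}
Let $\widetilde M$ be the Riemannian universal cover of $M$, with distance $d$ and deck group $\Gamma\cong\pi_1(M)$. We fix a lift $o\in\widetilde M$ of $x$. A \textbf{ray} is a unit speed geodesic defined on $[0,\infty)$ that minimises the length between any two of its points. We set
\[
\mathcal R_t:=\big\{v\in\ta^1_o\widetilde M\ \big|\ d(o,c_v(t))=t\big\},\qquad \mathcal R:=\bigcap_{t>0}\mathcal R_t.
\]
These sets are closed, and $\mathcal R$ consists of the directions of the rays issuing from $o$.

\begin{lem}\label{l:countable}
If $(M,g)$ is a $Z^x$-manifold, then $M$ is compact and $\mathcal R$ is countable.
\end{lem}
\begin{proof}
If $M$ were not compact, it would contain a ray issuing from $x$, and such a ray does not return to $x$.

For every $v\in\mathcal R$, we choose $t_v>0$ with $c_v(t_v)\in\Gamma o$. Since $\Gamma o$ is countable, it suffices to show that $v\mapsto c_v(t_v)$ is injective. If $c_v(t_v)=c_w(t_w)$, then $t_v=t_w$, as both numbers are the distance of this point from $o$. The concatenation of $c_v|_{[0,t_v]}$ with $c_w|_{[t_v,t_v+1]}$ is then minimising, hence smooth. Thus $\dot c_v(t_v)=\dot c_w(t_v)$ and $v=w$.
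\end{proof}

The next lemma holds for every metric. Its proof is modelled on Patterson's construction of measures at infinity \cite{Pat76}.

\begin{lem}\label{l:uncountable}
If $M$ is compact and $\Gamma$ has exponential growth, then $\mathcal R$ is uncountable.
\end{lem}
\begin{proof}
Let $V(R)$ be the volume of the ball $B(o,R)\subset\widetilde M$. By the \v Svarc--Milnor lemma \cite{Mil68a}, there is $\varepsilon>0$ such that the continuous function $R\mapsto e^{-\varepsilon R}V(R)$ is unbounded. Hence, we can find $R_k\to\infty$ such that the maximum of this function on $[0,R_k]$ is attained at $R_k$. This means that
\begin{equation}\label{e:record}
V(R_k-s)\leq e^{-\varepsilon s}V(R_k),\qquad\forall\,s\in[0,R_k].
\end{equation}
Almost every $y\in\widetilde M$ is joined to $o$ by a unique minimising geodesic, whose initial direction we call $w(y)\in\ta_o^1\widetilde M$. Let $\mu_k$ be the push-forward by $w$ of the normalised volume of $B(o,R_k)$. After passing to a subsequence, the measures $\mu_k$ converge weakly to a probability measure $\mu$.

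For fixed $t>0$, we have $\mu_k(\mathcal R_t)\geq1-V(t)/V(R_k)$, and the right-hand side tends to $1$. As $\mathcal R_t$ is closed, $\mu(\mathcal R_t)=1$. The sets $\mathcal R_t$ are nested, so that $\mu(\mathcal R)=1$. We are left to show that $\mu$ has no atoms.

Let $\Delta$ be the diameter of $M$, and take $v\in\ta_o^1\widetilde M$ and $s>\Delta+1$. We choose $\gamma\in\Gamma$ with $d(c_v(s),\gamma o)\leq\Delta$ and consider the open neighbourhood of $v$ given by
\[
W:=\big\{w\in\ta^1_o\widetilde M\ \big|\ d(c_w(s),c_v(s))<1\big\}.
\]
If $s\leq d(o,y)\leq R_k$ and $w(y)\in W$, then $d(\gamma o,y)\leq \Delta+1+R_k-s$. Therefore, for large $k$, the estimate \eqref{e:record} yields
\[
\mu_k(W)\leq\frac{V(s)+V(R_k-s+\Delta+1)}{V(R_k)}\leq\frac{V(s)}{V(R_k)}+e^{-\varepsilon(s-\Delta-1)}.
\]
Since $W$ is open, we get $\mu(\{v\})\leq\mu(W)\leq e^{-\varepsilon(s-\Delta-1)}$. Letting $s\to\infty$, we conclude that $\mu(\{v\})=0$.
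\end{proof}

\subsection{Geodesics adapted to a cohomology class}
In this subsection, $M$ is compact and $\Gamma'\subset\Gamma$ is a subgroup of finite index with $\Hom(\Gamma',\R)\neq0$. The dimension of this vector space is the first Betti number of $\widetilde M/\Gamma'$. By the \v Svarc--Milnor lemma, the formula
\[
\Vert\eta\Vert:=\sup_{\gamma\in\Gamma'\setminus\{1\}}\frac{\eta(\gamma)}{d(o,\gamma o)}
\]
defines a norm on $\Hom(\Gamma',\R)$. We denote its unit sphere by $\mathcal S$. Thus,
\begin{equation}\label{e:defect}
\rho_\eta(\gamma):=d(o,\gamma o)-\eta(\gamma)\geq0,\qquad\forall\,\eta\in\mathcal S,\ \gamma\in\Gamma'.
\end{equation}
The following fact belongs to the theory of minimal geodesics and weak KAM solutions \cite{Ban90,Fat97}. We include the short proof. We write $\gamma\to\infty$ when $\gamma$ leaves every finite subset of $\Gamma'$.

\begin{lem}\label{l:kam}
For every $\eta\in\mathcal S$, there exist a $1$-Lipschitz function $u:\widetilde M\to\R$ and a vector $v\in\ta^1_o\widetilde M$ such that
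\[
u(\gamma y)=u(y)-\eta(\gamma),\quad\forall\,\gamma\in\Gamma',\ y\in\widetilde M,\qquad\qquad u(c_v(t))=u(o)-t,\quad\forall\,t\geq0.
\]
\end{lem}
\begin{proof}
We first show that $\liminf_{\gamma\to\infty}\rho_\eta(\gamma)$ is finite. If $\rho_\eta(\gamma)=0$ for some $\gamma\neq1$, then $\eta(\gamma)>0$, the powers of $\gamma$ are distinct, and $\rho_\eta(\gamma^j)=0$ for all $j\geq1$ by the triangle inequality. Otherwise, there is a sequence $\gamma_k\to\infty$ with
\[
\rho_\eta(\gamma_k)/d_k\to0,\qquad d_k:=d(o,\gamma_ko).
\]
Let $\Delta'$ be the diameter of $\widetilde M/\Gamma'$ and fix $L>0$. We divide a minimising geodesic from $o$ to $\gamma_ko$ into $N_k:=\lfloor d_k/L\rfloor$ equal parts. We pick $\beta_0=1,\beta_1,\dots,\beta_{N_k}=\gamma_k$ in $\Gamma'$ such that $\beta_io$ is within distance $\Delta'$ of the $i$-th division point. Then,
\[
\sum_{i=1}^{N_k}\rho_\eta(\beta_{i-1}^{-1}\beta_i)\leq\rho_\eta(\gamma_k)+2\Delta'N_k.
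\]
For large $k$, one of the elements $\beta=\beta_{i-1}^{-1}\beta_i$ satisfies $\rho_\eta(\beta)\leq2\Delta'+1$ and $d(o,\beta o)\geq L-2\Delta'$. As $L$ is arbitrary, the claim follows.

By the claim and \eqref{e:defect}, the function
\[
u(y):=\liminf_{\gamma\to\infty}\big(d(y,\gamma o)-\eta(\gamma)\big)
\]
is finite. It is $1$-Lipschitz and has the required equivariance. We take a sequence $\gamma_k'\to\infty$ with $\rho_\eta(\gamma'_k)\to u(o)$, and we let $v$ be a limit point of the initial directions of minimising geodesics from $o$ to $\gamma_k'o$. Along a subsequence, $d(c_v(t),\gamma_k'o)\leq d(o,\gamma'_ko)-t+\epsilon_k$ with $\epsilon_k\to0$, for every fixed $t\geq0$. Hence $u(c_v(t))\leq u(o)-t$. The opposite inequality holds because $u$ is $1$-Lipschitz.
\end{proof}

\begin{dfn}
A vector $v\in\ta^1_o\widetilde M$ is \textbf{adapted} to $\eta\in\mathcal S$ if there are $\gamma\in\Gamma'$ and $L>0$ such that
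\begin{equation}\label{e:adapted}
\eta(\gamma)=L,\qquad c_v(t+L)=\gamma c_v(t),\quad\forall\,t\in\R.
\end{equation}
\end{dfn}

The uniqueness in the next lemma is an elementary instance of Mather's graph property \cite{Mat91}. The existence is where the return of the geodesics is needed.

\begin{lem}\label{l:adapted}
If $(M,g)$ is a $Z^x$-manifold, then exactly one vector is adapted to each $\eta\in\mathcal S$, and this vector belongs to $\mathcal R$.
\end{lem}
\begin{proof}
Let $u$ and $v$ be given by Lemma \ref{l:kam}. Applying the $Z^x$-condition repeatedly, we see that $c_v(t)\in\Gamma o$ for infinitely many $t>0$. Since $\Gamma o$ is a finite union of $\Gamma'$-orbits, there are $0<t_1<t_2$ and $\gamma\in\Gamma'$ with $c_v(t_2)=\gamma c_v(t_1)$. It follows that
\[
L:=t_2-t_1=u(c_v(t_1))-u(c_v(t_2))=\eta(\gamma).
\]
The concatenation of $c_v|_{[t_1,t_2]}$ with $\gamma c_v|_{[t_1,t_2]}$ has length $2L$, and $u$ decreases by $2L$ along it. Therefore, it is minimising and has no corner. This gives \eqref{e:adapted}.

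Suppose that $v$ and $v'$ satisfy \eqref{e:adapted} with data $(\gamma,L)$ and $(\gamma',L')$, respectively. The concatenation of $c_v|_{[0,L]}$ with $\gamma c_{v'}|_{[0,L']}$ joins $o$ to $\gamma\gamma'o$ and has length $\eta(\gamma\gamma')$. By \eqref{e:defect}, it is minimising. Thus $\di\gamma\cdot v=\dot c_v(L)=\di\gamma\cdot v'$, and $v=v'$. Finally, \eqref{e:defect} gives $d(o,c_v(jL))\geq\eta(\gamma^j)=jL$ for all $j\geq1$, so that $v\in\mathcal R$.
\end{proof}

\subsection{Area-preserving symmetries of a bouquet}\label{ss:bouquet}
Let $D$ be a surface with an area form, and let $p\in D$.

\begin{dfn}
A set $G\subset D$ is a \textbf{bouquet} at $p$ if it coincides near $p$ with a finite union of smooth embedded open arcs through $p$. A point of $G$ is \textbf{regular} if $G$ is a smooth arc near it, and \textbf{singular} otherwise. A \textbf{symmetry} of the bouquet is a diffeomorphism $\psi:U\to\psi(U)$ between open neighbourhoods of $p$ that preserves the area form and satisfies
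\[
\psi(p)=p,\qquad\psi(G\cap U)=G\cap\psi(U).
\]
\end{dfn}

A symmetry maps singular points to singular points. We choose coordinates $(\xi,\zeta)$ centred at $p$ such that no arc is tangent to the $\zeta$-axis at $p$. In a small open rectangle $Q$ around $p=0$, the bouquet is then the union of the graphs of smooth functions
\[
g_1,\dots,g_m:(-\varepsilon,\varepsilon)\to\R,\qquad g_i(0)=0.
\]
We call $Q$ an \textbf{adapted rectangle}. The point $(\xi,g_i(\xi))$ is singular if and only if $\xi$ lies in the boundary of the closed set $\{g_i=g_j\}$ for some $j$. In particular,
\begin{equation}\label{e:nowhere}
\text{the $\xi$-coordinates of the singular points in $Q$ form a nowhere dense set.}
\end{equation}
A \textbf{monotone path} is a subset of $G\cap Q$ which is the graph of a continuous function of $\xi$ on an interval. At every point, the Dini derivatives of this function are among the numbers $g_i'(\xi)$. Hence, it is Lipschitz with constant at most the supremum, over the interval, of the slopes of the graphs that it meets.

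\begin{lem}\label{l:contract}
Let $\psi$ be a symmetry of a bouquet $G$, and let $P$ be a monotone path over an interval $[0,\delta]$. Suppose that
\[
\psi(P)\subset P,\qquad \xi(\psi(z))<\xi(z),\quad\forall\,z\in P\setminus\{0\}.
\]
Then, all the points of $P\setminus\{0\}$ sufficiently close to $0$ are regular.
\end{lem}
\begin{proof}
Let $h_1\leq\dots\leq h_m$ be the continuous functions obtained by ordering the values of $g_1,\dots,g_m$ at each point. For $1\leq l<m$, we set
\[
Z_l:=\{\xi\in(0,\varepsilon)\ |\ h_l(\xi)=h_{l+1}(\xi)\}.
\]
After shrinking $\varepsilon$ and $\delta$, each $Z_l$ either is empty or accumulates at $0$. By a \emph{cell} we mean a set
\[
\{a<\xi<b,\ h_l(\xi)<\zeta<h_{l+1}(\xi)\},
\]
where $(a,b)$ is a component of $(0,\varepsilon)\setminus Z_l$ with $0<a<b<\varepsilon$. The number of graphs lying below a point is locally constant on $Q\setminus G$. Therefore, the cells are precisely the components of $Q\setminus G$ having compact closure in $Q\cap\{\xi>0\}$.

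Given $r>0$, we pick a point of $Z_l\cap(0,r)$ for every non-empty $Z_l$, and we let $s>0$ be smaller than all these points. A component of $(0,\varepsilon)\setminus Z_l$ that meets $(0,s)$ lies to the left of the chosen point. This shows that
\begin{equation}\label{e:small}
\text{every cell whose closure meets $\{\xi<s\}$ is contained in $\{\xi<r\}$.}
\end{equation}
We take $r$ so small that $\psi$ is defined on the closure of every cell contained in $\{\xi<r\}$ and maps this closure into $Q$.

Assume by contradiction that there is a singular point $q=(\xi_0,\zeta_0)\in P$ with $0<\xi_0<\min\{s,\delta\}$. The indices $l$ with $h_l(\xi_0)=\zeta_0$ form an interval $l_-\leq l\leq l_+$. Since $q$ is singular, there exists $\xi_1$ arbitrarily close to $\xi_0$ with $h_{l_-}(\xi_1)<h_{l_+}(\xi_1)$. The point $z\in P$ over $\xi_1$ lies on one of the graphs of $h_{l_-},\dots,h_{l_+}$. Hence, it is an endpoint of a non-empty vertical segment
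\[
\{\xi_1\}\times\big(h_l(\xi_1),h_{l+1}(\xi_1)\big),\qquad l_-\leq l<l_+.
\]
The set $Z_l$ contains $\xi_0$. Thus it accumulates at $0$, and by the choice of $s$ it also contains a point to the right of $\xi_1$. Consequently, the segment lies in a cell $F$, and $z\in\overline F$.

The set $\psi(F)$ is open, connected and disjoint from $G$, and its boundary lies in $G$. Hence, it is a component of $Q\setminus G$. Its closure is compact, avoids $0$, and contains the point $\psi(z)\in P$. It follows that $\psi(F)$ is a cell whose closure meets $\{\xi<s\}$. By \eqref{e:small} and induction, $\psi^k(F)$ is a cell with $\psi^k(z)$ in its closure for every $k\geq0$. The hypothesis gives $\psi^k(z)\to0$. Applying \eqref{e:small} with $r\to0$, we see that these cells shrink to the origin. This is impossible, since they all have the same positive area.
\end{proof}

\begin{lem}\label{l:arcs}
Let $\psi$ be a symmetry of a bouquet $G$ at $p$, and suppose that $A:=\di_p\psi$ has a positive real eigenvalue. Then, $\psi$ maps the germ at $p$ of each arc of $G$ onto itself and preserves its orientation.
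\end{lem}
\begin{proof}
As $\det A=1$, both eigenvalues of $A$ are positive. The map $A$ permutes the finitely many half-lines tangent to $G$ at $p$, so that each of them is invariant under some power $A^j$, $j\geq1$. The positivity of the eigenvalues implies that $A$ is a polynomial in $A^j$. Hence, $A$ preserves each of these half-lines.

We fix one of them and choose an adapted rectangle in which it is the positive $\xi$-axis. Then,
\begin{equation}\label{e:matrix}
A=\begin{pmatrix}\lambda&*\\0&\lambda^{-1}\end{pmatrix},\qquad\lambda>0.
\end{equation}
Let $G_+$ be the union of the graphs over $[0,\varepsilon)$ of those $g_i$ with $g_i'(0)=0$. Near $0$, the other graphs meet $G_+$ only at the origin, and $\psi^{\pm1}$ maps $G_+$ into itself. It is enough to show that $\psi$ preserves the germ of each graph in $G_+$.

The chords of a monotone path in $G_+$ close to $0$ are almost horizontal, while $\di\psi^j$ is close to $A^j$ there. Thus, there exists $\delta>0$ with the following property:
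\begin{equation}\label{e:monotone}
\begin{gathered}
\text{for $|j|\leq m$, the map $\psi^j$ sends monotone paths in $G_+\cap\{\xi\leq\delta\}$}\\
\text{to monotone paths in $G_+$, preserving the order given by $\xi$.}
\end{gathered}
\end{equation}

\smallskip
\noindent\emph{Step 1. Every singular point $q\in G_+$ close to $0$ is fixed by $\psi$.}
Two of the $m+1$ points $q,\psi(q),\dots,\psi^m(q)$ lie on the same graph, say $\psi^i(q)$ and $\psi^{i+j}(q)$ with $1\leq j\leq m$. Suppose that they are distinct, and let $P_0$ be the part of the graph between them. One of the maps $\psi^{\pm j}$, which we call $\chi$, sends the right endpoint $z_0$ of $P_0$ to its left endpoint $z_1$.

By \eqref{e:monotone} and induction, $\chi^k(P_0)$ is a monotone path with right endpoint $z_k:=\chi^k(z_0)$ and left endpoint $z_{k+1}$. These paths are uniformly Lipschitz, so that $z_k$ converges to a fixed point $z_\infty\in G_+$ of $\chi$. Their union with $z_\infty$ is a monotone path $P$. The map $\chi$ sends $P$ into itself and moves every point other than $z_\infty$ to the left. The set $G$ is a bouquet at $z_\infty$ and $\chi$ is a symmetry of it. Since all the points $z_k$ are singular, this contradicts Lemma \ref{l:contract}. Therefore, $\psi^j(q)=q$.

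We now use an observation of Shub and Sullivan \cite{SS74}. In our coordinates, we have
\[
0=\psi^j(q)-q=\sum_{k=0}^{j-1}\big(\psi^k(\psi(q))-\psi^k(q)\big)=\Big(\sum_{k=0}^{j-1}A^k+E\Big)\big(\psi(q)-q\big),
\]
where the matrix $E$ tends to zero as $q\to0$, uniformly for $j\leq m$. The matrix $\sum_{k<j}A^k$ has positive eigenvalues and is invertible. We conclude that $\psi(q)=q$ if $q$ is close to $0$.

\smallskip
\noindent\emph{Step 2. The graphs are invariant.}
Let $a$ be the graph of some $g_i$ with $g_i'(0)=0$. For $0\leq k\leq m$, the arc $\psi^k(a)$ is, near $0$, the graph of a smooth function $f_k$, with $f_0=g_i$. By \eqref{e:matrix}, the map $\psi$ sends points near $0$ lying above the graph of $f_k$ to points lying above the graph of $f_{k+1}$, and likewise for points lying below. Moreover, if $a$ consists of regular points over an open interval $I$ close to $0$, then $\{f_1=f_0\}\cap I$ is open and closed in $I$. Thus, $f_1-f_0$ either vanishes identically or has a constant sign on $I$.

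Suppose first that $a$ consists of regular points over some interval $I=(0,\delta')$. If $f_1>f_0$ on $I$, then $f_m>\dots>f_1>f_0$ on a smaller interval of the same form. This is impossible, because a vertical line meets $G$ in at most $m$ points. The case $f_1<f_0$ is excluded in the same way.

Suppose now that the singular points of $a\cap\{\xi>0\}$ accumulate at $0$. By Step 1, we have $f_1=f_0$ at the $\xi$-coordinates of those close to $0$. Every other small $\xi>0$ belongs to an open interval $I$ such that $a$ is regular over $I$ and singular over both endpoints of $I$. These two singular points are fixed by $\psi$. By \eqref{e:monotone}, the map $\psi$ sends the graph of $f_k|_I$ onto the graph of $f_{k+1}|_I$. If $f_1\neq f_0$ on $I$, then $f_0,\dots,f_m$ are strictly ordered on $I$, which is again impossible.

In both cases, $f_1=f_0$ for small $\xi\geq0$, and the lemma is proved.
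\end{proof}

\subsection{The flow-out of a Legendrian knot}\label{ss:flowout}
In this subsection, we work under the hypotheses of Theorem \ref{t:reeb}. The \textbf{flow-out} of $\Lambda$ is the invariant set
\[
\Sigma:=\iota(\Lambda\times\R),\qquad\iota(v,t):=\Phi_t(v).
\]
The Reeb vector field is nowhere tangent to $\Lambda$. Hence, $\iota$ is an immersion and the times at which an orbit meets $\Lambda$ are uniformly separated. By \eqref{e:bounded}, an orbit meeting $\Lambda$ does so in every closed time interval of length $T_0$. Therefore,
\[
\Sigma=\iota(\Lambda\times[0,T_0]),
\]
and $\Sigma$ is compact.

Given $p\in\Sigma$, we take a small embedded open disc $D\ni p$ transverse to the flow, endowed with the area form $\di\alpha|_D$. We denote by $\pi$ the projection along the flow from a flow box around $p$ onto $D$.

\begin{lem}\label{l:trace}
The set $\Sigma\cap D$ is a bouquet at $p$.
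\end{lem}
\begin{proof}
As $\iota$ is an immersion, $p$ has finitely many preimages in $\Lambda\times[0,T_0]$. The map $\iota$ is transverse to $D$. Thus, near each preimage, $\iota^{-1}(D)\subset\Lambda\times\R$ is a smooth curve, which $\iota$ maps to an embedded arc in $\Sigma\cap D$ through $p$. By the compactness of $\Lambda\times[0,T_0]$, every point of $\Sigma\cap D$ close to $p$ lies on one of these arcs.
\end{proof}

We call $p$ regular or singular if it is so for this bouquet. The notion does not depend on $D$, and the set $\Sing(\Sigma)$ of singular points is compact and invariant under the flow. If $p\in\Lambda$, then the projection of a neighbourhood of $p$ in $\Lambda$ is one of the arcs of the bouquet. If $\Phi_T(p)=p$, then the \textbf{return map}
\begin{equation}\label{e:return}
\psi:=\pi\circ\Phi_T|_D
\end{equation}
is a symmetry of the bouquet, and $\psi\circ\pi=\pi\circ\Phi_T$ near $p$.

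\begin{lem}\label{l:legendrian}
Let $T>0$ and $p\in\Lambda\cap\Phi_T(\Lambda)$. The knots $\Lambda$ and $\Phi_T(\Lambda)$ coincide near $p$ in each of the following cases:
\begin{enumerate}[(i)]
\item The point $p$ is regular.
\item There holds $\Phi_T(p)=p$, and the differential at $p$ of the return map \eqref{e:return} has a positive real eigenvalue.
\end{enumerate}
In case \textup{(ii)}, the map $\Phi_T$ preserves the orientation of $\Lambda$ near $p$.
\end{lem}
\begin{proof}
Near $p$, both knots project onto the same arc $a\subset D$. In case (i), this follows from the definition of regular point. In case (ii), it follows from Lemma \ref{l:arcs}, which also gives the statement on the orientation. The smooth surface $\pi^{-1}(a)$ is tangent to the Reeb vector field, so that $\ker\alpha$ cuts out a line field on it. Both knots are Legendrian. Hence, near $p$, they are integral curves of this line field through the same point, and they coincide.
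\end{proof}

\begin{prp}\label{p:periodic}
If $\Sing(\Sigma)$ is non-empty, then it contains a periodic orbit.
\end{prp}
\begin{proof}
Let $K\subset\Sing(\Sigma)$ be a minimal set of the flow, and assume by contradiction that $K$ is not a periodic orbit. We take a point of $K$, a transverse disc $D$ through it, and an adapted rectangle $Q\subset D$. Every orbit in $K$ is recurrent and not periodic, so that $K\cap Q$ has no isolated points.

The set $K\cap Q$ is covered by finitely many relatively closed graphs. Thus, one of them, say the graph of $g_1$, contains a non-empty open subset of $K\cap Q$. By \eqref{e:nowhere}, this subset is totally disconnected. Being locally compact, it contains a non-empty compact set $C$ which is open in $K\cap Q$. The coordinate $\xi$ maps $C$ homeomorphically onto a Cantor set $C_0\subset\R$.

By minimality, the orbit of every point of $C$ meets $C$ again in the future and in the past. Hence, the first return map $R:C\to C$ is a bijection, and it has no periodic points. Since $C$ is compact and open in $K\cap D$, the map $R$ coincides near each $z\in C$ with a smooth holonomy map $\psi_z$ of the flow between open subsets of $D$. Near $\xi(z)$, we define
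\[
f_z(s):=\xi\big(\psi_z(s,g_1(s))\big).
\]
The point $z$ is a limit of other points of $C$. These points and their images lie on the graph of $g_1$. Therefore, $\di_z\psi_z$ maps the tangent line of this graph at $z$ to its tangent line at $R(z)$, and $f_z'(\xi(z))\neq0$.

We partition $C_0$ into finitely many small compact sets with disjoint neighbourhoods, and we use one of the maps $f_z$ on each neighbourhood. This gives a smooth function $f$ near $C_0$ such that $f\circ\xi=\xi\circ R$ on $C$ and $f'$ does not vanish on $C_0$. By Lemma \ref{l:cantor}, the map $f$ has a periodic point in $C_0$. Then $R$ has a periodic point as well, which is a contradiction.
\end{proof}

\section{The proof of the main results}

\subsection{The fundamental group of a $Z^x$-manifold}
In this subsection, we combine the countability of the rays with the two ways of producing rays described above.

\subsubsection*{Proof of Theorem \ref{t:group}}
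By Lemma \ref{l:countable}, the manifold $M$ is compact and $\mathcal R$ is countable. Statement (a) then follows from Lemma \ref{l:uncountable}.

To prove (b), we assume by contradiction that $\dim\Hom(\Gamma',\R)\geq2$ for a subgroup $\Gamma'\subset\Gamma$ of finite index. The unit sphere $\mathcal S$ is then compact and connected. For $v\in\mathcal R$, we set
\[
\mathcal S_v:=\{\eta\in\mathcal S\ |\ v\text{ is adapted to }\eta\}.
\]
By Lemma \ref{l:adapted}, these countably many sets are pairwise disjoint and cover $\mathcal S$.

If $\mathcal S_v$ is non-empty, then $c_v$ projects to a closed geodesic in $\widetilde M/\Gamma'$. Let $L_v$ be its minimal period, and let $\gamma_v\in\Gamma'$ be determined by $c_v(L_v)=\gamma_vo$. The pairs $(\gamma,L)$ with $L>0$ satisfying the second condition in \eqref{e:adapted} are exactly $(\gamma_v^j,jL_v)$, $j\geq1$. Hence,
\[
\mathcal S_v=\{\eta\in\mathcal S\ |\ \eta(\gamma_v)=L_v\}.
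\]
This set is closed, and it is different from $\mathcal S$, since it cannot contain both $\eta$ and $-\eta$. However, by Sierpi\'nski's theorem \cite{Sie18}, a compact connected metric space is not a countable disjoint union of proper closed subsets. This contradiction proves (b).

Finally, suppose that $\Gamma$ does not have intermediate growth. By (a), it has polynomial growth. By Gromov's theorem \cite{Gro81}, it is virtually nilpotent, so that it has a torsion-free nilpotent subgroup $N$ of finite index. By (b), the abelianisation of $N$ has rank at most one. All the further quotients of the lower central series of $N$ are then finite. Thus $[N,N]$ is finite, hence trivial, and $N$ is cyclic.\qed

\subsubsection*{Proof of Corollary \ref{c:low}}
If $n=2$, Theorem \ref{t:group}.(b) shows that an orientable cover of $M$ of degree at most two has genus zero. This gives (a).

A finitely generated virtually solvable group has polynomial or exponential growth by the theorems of Milnor and Wolf \cite{Mil68b,Wol68}. A finitely generated linear group is virtually solvable or contains a non-abelian free group by the Tits alternative \cite{Tit72}. Hence, none of these groups has intermediate growth, and (c) follows from Theorem \ref{t:group}.

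As a consequence of geometrisation, the same alternative holds for the fundamental groups of closed three-manifolds, see \cite{AFW15}. Thus, if $n=3$, the manifold $M$ has an orientable finite cover whose fundamental group is trivial or infinite cyclic. By the prime decomposition and the Poincar\'e conjecture, this cover is $S^3$ or $S^1\times S^2$. This gives (b).\qed

\subsection{The existence of a common return time}
We treat separately the cases in which the flow-out $\Sigma$ is smooth and in which it has singular points.

\subsubsection*{Proof of Theorem \ref{t:reeb} for $\Sing(\Sigma)=\varnothing$}
By \eqref{e:bounded}, there is $T>0$ such that $\Lambda\cap\Phi_T(\Lambda)$ is non-empty. This set is closed, and by Lemma \ref{l:legendrian}.(i) it is open in both knots. Since the knots are connected, we get $\Phi_T(\Lambda)=\Lambda$.\qed

\subsubsection*{Proof of Theorem \ref{t:reeb} for $\Sing(\Sigma)\neq\varnothing$}
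By Proposition \ref{p:periodic}, there is a periodic orbit in $\Sigma$. It meets $\Lambda$ at some point $p_0$. The differential of its return map permutes the finitely many half-lines tangent to the bouquet at $p_0$, so that one of its powers has a positive real eigenvalue. Let $T>0$ be the corresponding multiple of the period. We show that $\Phi_T(\Lambda)=\Lambda$.

Let $\sigma:\R\to\Lambda$ be a smooth covering map of period one with $\sigma(0)=p_0$. We denote by $e$ the supremum of the numbers $s>0$ for which there exists a continuous, strictly increasing function $\theta:[0,s]\to\R$ with
\begin{equation}\label{e:theta}
\theta(0)=0,\qquad\Phi_T\circ\sigma=\sigma\circ\theta\quad\text{on }[0,s].
\end{equation}
Such a function is unique, and Lemma \ref{l:legendrian}.(ii) gives $e>0$. If $e>1$, then $\Phi_T(\Lambda)\subset\Lambda$, and the two knots are equal. We assume by contradiction that $e\leq1$.

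Since $\Lambda$ is closed, $\Phi_T\circ\sigma$ maps $[0,e]$ into $\Lambda$. Lifting this path, we see that \eqref{e:theta} holds with $s=e$. By the maximality of $e$, the knots $\Lambda$ and $\Phi_T(\Lambda)$ do not coincide near $\sigma(\theta(e))$. Therefore, by Lemma \ref{l:legendrian}.(i), this point is singular. The same is then true of $\sigma(e)$, which lies on the same orbit.

Suppose that $\theta(e)=e$. Then $\Phi_T$ fixes $\sigma(e)$, and the return map at this point preserves the germ of the half-arc $\pi\circ\sigma((e-\delta,e])$. Its differential thus has a positive real eigenvalue. By Lemma \ref{l:legendrian}.(ii), the two knots coincide near $\sigma(e)$, which is a contradiction.

Suppose now that $\theta(e)\neq e$. We set $\vartheta:=\theta$ if $\theta(e)<e$, and $\vartheta:=\theta^{-1}$ if $\theta(e)>e$. In both cases, $\vartheta$ is an increasing map from $[0,e]$ into $[0,e)$. The sequence $s_k:=\vartheta^k(e)$ decreases strictly to a fixed point $s_\infty$ of $\vartheta$, and
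\[
\vartheta(s)<s,\qquad\forall\,s\in(s_\infty,e].
\]
The point $p:=\sigma(s_\infty)$ is fixed by $\Phi_T$. All the points $\sigma(s_k)$ lie on the orbit of $\sigma(e)$ and are singular. Let $\psi$ be the return map \eqref{e:return} at $p$. For $k$ large, the set
\[
P:=\pi\circ\sigma([s_\infty,s_k])
\]
is a monotone path over an interval $[0,\delta]$ in an adapted rectangle at $p$, after reversing the sign of $\xi$ if necessary. One of the symmetries $\psi^{\pm1}$ acts on $P$ as $\vartheta$ acts on $[s_\infty,s_k]$, and therefore satisfies the hypotheses of Lemma \ref{l:contract}. However, the singular points $\pi(\sigma(s_j))\in P\setminus\{p\}$, $j\geq k$, accumulate at $p$. This contradiction finishes the proof.\qed

\subsubsection*{Proof of Theorem \ref{t:surface}}
On a $Y^x_l$-manifold we have $\tau\leq l$. Conversely, suppose that $\tau\leq T_0$. By Lemma \ref{l:countable}, the surface $M$ is compact. The geodesic flow $\Phi$ is the Reeb flow of the canonical contact form on $Y=\ta^1M$, and $\Lambda=\ta^1_xM$ is a Legendrian knot. The first condition in \eqref{e:bounded} holds by assumption. The second one follows from the first and from the identity $\Phi_{-t}(v)=-\Phi_t(-v)$. Theorem \ref{t:reeb} yields $l>0$ with $\Phi_l(\ta^1_xM)=\ta^1_xM$. This means that $c_v(l)=x$ for every $v\in\ta^1_xM$.\qed

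\appendix
\section{Periodic points in invariant Cantor sets}
The lemma below is the one-dimensional fact behind Schwartz's theorem on minimal sets of surface flows \cite{Sch63}. We deduce it from the following case of a theorem of Ma\~n\'e.

\begin{thm}[{\cite[Theorem A]{Man85}}]\label{t:mane}
Let $f$ be a $C^2$-map of a compact interval into itself, and let $C$ be a compact invariant set containing no critical points and no periodic points of $f$. Then, there are constants $c>0$ and $\lambda>1$ such that $|(f^k)'|\geq c\lambda^k$ on $C$ for every $k\geq1$.
\end{thm}

\begin{lem}\label{l:cantor}
Let $C\subset\R$ be a Cantor set, and let $f$ be a smooth function on a neighbourhood of $C$. If $f$ maps $C$ bijectively onto itself and $f'$ does not vanish on $C$, then $f$ has a periodic point in $C$.
\end{lem}
\begin{proof}
Using a cut-off function, we extend the germ of $f$ along $C$ to a smooth map of a compact interval into itself. If $C$ contains no periodic points, Theorem \ref{t:mane} gives $k\geq1$ such that $|(f^k)'|>2$ on a neighbourhood of $C$. The inverse $h$ of $f^k|_C$ is uniformly continuous. Hence, by the mean value theorem, there is $\delta>0$ such that
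\[
|h(s)-h(s')|\leq\tfrac12|s-s'|,\qquad\forall\,s,s'\in C,\quad|s-s'|\leq\delta.
\]
We cover $C$ by finitely many subsets of diameter at most $\delta$, say $N$ of them. For every $j\geq1$, their images under $h^j$ cover $C$ and have diameter at most $2^{-j}\delta$. Thus $C$ has at most $N$ points, which is absurd.
\end{proof}

\begin{thebibliography}{AFW15}

\bibitem[AFW15]{AFW15}
M.~Aschenbrenner, S.~Friedl, and H.~Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

\bibitem[Ban90]{Ban90}
V.~Bangert, \emph{Minimal geodesics}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 263--286.

\bibitem[BaG10]{BG10}
V.~Bangert and E.~Gutkin, \emph{Insecurity for compact surfaces of positive genus}, Geom. Dedicata \textbf{146} (2010), 165--191.

\bibitem[Bau25]{Bau25}
F.~Bauermeister, \emph{Topological consequences of null-geodesic refocusing and applications to $Z^x$ manifolds}, arXiv:2503.23565, 2025.

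\bibitem[B\'er77]{Ber77}
L.~B\'erard-Bergery, \emph{Quelques exemples de vari\'et\'es riemanniennes o\`u toutes les g\'eod\'esiques issues d'un point sont ferm\'ees et de m\^eme longueur, suivis de quelques r\'esultats sur leur topologie}, Ann. Inst. Fourier \textbf{27} (1977), 231--249.

\bibitem[Bes78]{Bes78}
A.~L.~Besse, \emph{Manifolds all of whose geodesics are closed}, Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~93, Springer, 1978.

\bibitem[BuG08]{BG08}
K.~Burns and E.~Gutkin, \emph{Growth of the number of geodesics between points and insecurity for Riemannian manifolds}, Discrete Contin. Dyn. Syst. \textbf{21} (2008), 403--413.

\bibitem[CKS10]{CKS10}
V.~Chernov, P.~Kinlaw, and R.~Sadykov, \emph{Topological properties of manifolds admitting a $Y^x$-Riemannian metric}, J. Geom. Phys. \textbf{60} (2010), 1530--1538.

\bibitem[Eps72]{Eps72}
D.~B.~A.~Epstein, \emph{Periodic flows on three-manifolds}, Ann. of Math. \textbf{95} (1972), 66--82.

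\bibitem[Fat97]{Fat97}
A.~Fathi, \emph{Th\'eor\`eme KAM faible et th\'eorie de Mather sur les syst\`emes lagrangiens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 1043--1046.

\bibitem[Gro81]{Gro81}
M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem[LS07]{LS07}
J.-F.~Lafont and B.~Schmidt, \emph{Blocking light in compact Riemannian manifolds}, Geom. Topol. \textbf{11} (2007), 867--887.

\bibitem[Ma\~n85]{Man85}
R.~Ma\~n\'e, \emph{Hyperbolicity, sinks and measure in one dimensional dynamics}, Comm. Math. Phys. \textbf{100} (1985), 495--524. Erratum: \textbf{112} (1987), 721--724.

\bibitem[Mat91]{Mat91}
J.~N.~Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. \textbf{207} (1991), 169--207.

\bibitem[Mil68a]{Mil68a}
J.~Milnor, \emph{A note on curvature and fundamental group}, J. Differential Geom. \textbf{2} (1968), 1--7.

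\bibitem[Mil68b]{Mil68b}
J.~Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. \textbf{2} (1968), 447--449.

\bibitem[Pat76]{Pat76}
S.~J.~Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem[Sch63]{Sch63}
A.~J.~Schwartz, \emph{A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds}, Amer. J. Math. \textbf{85} (1963), 453--458.

\bibitem[SS74]{SS74}
M.~Shub and D.~Sullivan, \emph{A remark on the Lefschetz fixed point formula for differentiable maps}, Topology \textbf{13} (1974), 189--191.

\bibitem[Sie18]{Sie18}
W.~Sierpi\'nski, \emph{Un th\'eor\`eme sur les continus}, T\^ohoku Math. J. \textbf{13} (1918), 300--303.

\bibitem[Tit72]{Tit72}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem[Wad75]{Wad75}
A.~W.~Wadsley, \emph{Geodesic foliations by circles}, J. Differential Geom. \textbf{10} (1975), 541--549.

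\bibitem[Wol68]{Wol68}
J.~A.~Wolf, \emph{Growth of finitely generated solvable groups and curvature of Riemannian manifolds}, J. Differential Geom. \textbf{2} (1968), 421--446.

\end{thebibliography}
\end{document}
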